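# Exact Periodic-Orbit Theory of the Return Probability on Arbitrary Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate in closed form the coherent sum over a family of isometric periodic orbits, on an arbitrary quantum graph with arbitrary vertex scattering matrices. For networks of $2\times2$ scatterers, such as the Chalker–Coddington model, the sum is a single determinant. For Haar-distributed vertices the return probability at every time becomes a sum of explicit positive terms, and equals an average over a classical reinforced random walk. On every finite graph this gives the saturation value of the return probability and the joint distribution of all intensities of an eigenvector. The known solution of the disordered chain is a special case.

---

Anderson localization is produced by interference between long paths. A periodic-orbit (PO) theory of it must therefore add exponentially many amplitudes together with their phases. Schanz and Smilansky [1] achieved this for a chain. They grouped the orbits into families of equal length and obtained the return probability (RP) exactly at all times. Their counting extends a method of Dyson [2] and relies on choosing the order of events at each vertex independently. On a graph with cycles, independent choices can produce several disjoint loops instead of one orbit, and the method fails. Here we remove this restriction and sum every family on every graph.

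The PO expansion is exact on quantum graphs [3], but its family sums have been evaluated only for special geometries, such as the chain [1], very small graphs [4] and stars [5]. The general problem has been regarded as having no closed solution [6]. Work on graphs with many cycles has mostly used short-time expansions or saddle-point approximations [7]. Exact results there concern the characteristic polynomial, where no bond is repeated [8], or symmetry class C, where certain averages map to classical trails [9]. Localization on general graphs has been proved at strong disorder [10], by bounds which give no formula for the RP.

Our method has two antecedents. The BEST theorem and its refinements *count* the orbits of a family [11,12], and determinantal counts are known for two-in, two-out graphs with each bond used once [13]. From the supersymmetry method [14] we borrow the idea of treating bosons and fermions together. What is new, to our knowledge, is the closed form of the *coherent* sum for arbitrary occupation numbers, and its consequences for the RP and the eigenvectors.

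We consider a directed graph in which $d_v<\infty$ bonds enter and $d_v$ bonds leave each vertex $v$. Loops and multiple bonds are allowed, and the graph may be infinite. An ordinary metric graph is included by counting each bond in both directions. Each vertex carries a unitary matrix $\sigma_v$. We put $S_{e'e}=(\sigma_v)_{e'e}$ if $e$ enters and $e'$ leaves $v$, and $S_{e'e}=0$ otherwise. With $L$ the diagonal matrix of bond lengths, the evolution operator is $U=Se^{ikL}$. The RP to a bond $0$ is

$$
\mathcal P(n)=\big\langle |(U^n)_{00}|^2\big\rangle . \tag{1}
$$

Two situations will be treated: (i) fixed $\sigma_v$ and rationally independent lengths, with an average over $k$; (ii) independent Haar-distributed $\sigma_v\in \mathrm U(d_v)$, with any lengths. For $d_v=2$ the Haar measure means a uniformly distributed transmission probability, together with phases that can be assigned to the bonds. Hence (i) and (ii) contain the two cases of [1].

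An orbit is a sequence of bonds $e_0=0,e_1,\dots,e_n=0$, with amplitude $\prod_j S_{e_{j+1}e_j}$. Let $m_e$ count the occurrences of $e$ among $e_1,\dots,e_n$. A *family* consists of all orbits with given $m=\{m_e\}$, and $\mathcal A(m)$ is the sum of their amplitudes. Cross terms between families vanish, in (i) by the $k$ average and in (ii) by the phase invariance of the Haar measure. Thus

$$
\mathcal P(n)=\sum_{m:\ \sum_e m_e=n}\mathcal P(m),\qquad \mathcal P(m)=\big\langle|\mathcal A(m)|^2\big\rangle . \tag{2}
$$

If in (i) the two directions of a bond have equal length, families with the same undirected occupation numbers must be added before squaring. On a tree this changes nothing.

The global structure of a family will enter through one number $\Delta$ and one matrix $X$. Both are classical and depend only on the ratios of the $m_e$. To define them, keep only the $B$ bonds and $V$ vertices which the family visits. Let $m_v$ be the number of visits to $v$. Let $p_v\in\mathbb R^B$ have components $\sqrt{m_e/m_v}$ on the bonds entering $v$ and zero elsewhere. Define $q_v$ in the same way on the bonds leaving $v$, and put

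$$
R=\sum_v q_vp_v^{T},\qquad u_e=\sqrt{m_e/n}. \tag{3}
$$

Then $Ru=R^Tu=u$. Moreover, $R$ is similar to the transition matrix of the irreducible Markov chain which leaves $v$ along $e$ with probability $m_e/m_v$. So $1-R$ is invertible on $u^\perp$, and we call its determinant there $\Delta$. By the matrix-tree theorem, for any visited vertex $r$,

$$
\Delta=\frac{n}{m_r}\sum_{\mathcal T\to r}\ \prod_{e\in\mathcal T}\frac{m_e}{m_{o(e)}} . \tag{4}
$$

Here $\mathcal T$ runs over the spanning trees directed towards $r$, and $o(e)$ is the vertex which $e$ leaves.

Next, complete $p_v$ to a real orthonormal basis $p_v,p_{v1},p_{v2},\dots$ on the bonds entering $v$. Likewise complete $q_v$ by vectors $q_{v1},q_{v2},\dots$ on the bonds leaving $v$. The added *transverse* vectors lie in $u^\perp$, and we define

$$
X_{vi,\,wj}=p_{vi}^T\,(1-R)^{-1}q_{wj}. \tag{5}
$$

Rows and columns are listed vertex by vertex, in the same order of the vertices. We shall see that $X$ is an orthogonal matrix of size $B-V$.

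The scattering matrices enter only through local quantities. For occupation vectors $a,a'$ let

$$
\Gamma_\sigma(a',a)=\frac{\operatorname{per}\sigma[a',a]}{\sqrt{a'!\,a!}} ,
$$

where $\sigma[a',a]$ repeats row $e'$ $a'_{e'}$ times and column $e$ $a_e$ times, and $a!=\prod_e a_e!$. For sets $I$ and $J$ of $\nu$ incoming and $\nu$ outgoing transverse indices at $v$, put

$$
\Phi_v(J,I)=\sum_{F,F'}q_J(F')\,p_I(F)\,\det(\sigma_v)_{F'F}\;\Gamma_{\sigma_v}\!\big(m^{\rm out}-1_{F'},\,m^{\rm in}-1_F\big). \tag{6}
$$

The sum runs over sets $F$ of $\nu$ visited incoming bonds and $F'$ of $\nu$ visited outgoing bonds, and $1_F$ is the indicator of $F$. The number $p_I(F)$ is the minor of the vectors $p_{vi}$, $i\in I$, on the rows $F$, and $q_J(F')$ is defined similarly. Empty minors equal one.

Our main result is that, for every graph and all matrices $\sigma_v$,

$$
\boxed{\ \mathcal A(m)=\frac{m_0\Delta}{n}\sum_{I,J}(-1)^{|I|}\det X_{IJ}\prod_v\Phi_v(J_v,I_v)\ } \tag{7}
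$$

The sum is over sets $I$ of rows and $J$ of columns of $X$ which have the same number $\nu_v=|I_v|=|J_v|$ of elements at each vertex. The number of terms does not grow with the occupation numbers, whereas the number of orbits typically grows exponentially. We first discuss the consequences of (7) and then give the proofs.

If all $d_v\le2$, as in the Chalker–Coddington model [15], the sum collapses. Let $\mathcal V$ be the set of vertices at which four bonds are visited, and orient the two bases there positively. Put

$$
\alpha_v=\Gamma_{\sigma_v}(m^{\rm out},m^{\rm in}),\qquad
\beta_v=\det\sigma_v\;\Gamma_{\sigma_v}\big(m^{\rm out}-(1,1),\,m^{\rm in}-(1,1)\big).
$$

These are single sums of Kravtchouk type, and

$$
\mathcal A(m)=\frac{m_0\Delta}{n}\prod_{v\notin\mathcal V}\alpha_v\;\det\big[\alpha_v\delta_{vw}-\beta_vX_{v1,w1}\big]_{v,w\in\mathcal V}. \tag{8}
$$

For any transmission coefficients and any topology, a family is thus summed in a number of operations polynomial in $n$ and $B$.

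In case (ii), the average removes all remaining cancellations:

$$
\boxed{\ \mathcal P(m)=\Big(\frac{m_0\Delta}{n}\Big)^{2}\sum_{I,J}\frac{(\det X_{IJ})^2}{\prod_v D_v(\nu_v)}\ } \tag{9}
$$

$$
D_v(\nu)=\binom{m_v+d_v-\nu-1}{m_v}\binom{m_v-1}{\nu}. \tag{10}
$$

Eqs. (2) and (9) give the RP at all times on any graph as a finite sum of explicit non-negative terms.

As a check with cycles, join two vertices by two bonds in each direction and take all $m_e=1$. The family has two orbits. The moments $\langle|\sigma_{11}\sigma_{22}|^2\rangle=\frac13$ and $\langle\sigma_{11}\sigma_{22}\overline{\sigma_{12}\sigma_{21}}\rangle=-\frac16$ give $\mathcal P(m)=\frac29+\frac2{36}=\frac5{18}$. In (9), $\Delta=2$ and $X$ interchanges the two vertices, so that $\mathcal P(m)=\frac14(\frac19+1)=\frac5{18}$ as well.

Eq. (9) has a classical interpretation. Give the bonds leaving each vertex probabilities $\omega_e$, uniformly distributed on the simplex and independent between vertices. A walker starts on bond $0$ and chooses each next bond with these probabilities. After averaging over $\omega$, this is the reinforced walk which chooses $e$ with probability proportional to one plus the number of its earlier choices of $e$ [16]. If $\mathbb E$ denotes the average over $\omega$ and the walk, then

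$$
\mathcal P(n)=\mathbb E\Big[\delta_{e_n,0}\,\frac{m_0}{n}\,\Delta\,Z\Big],\qquad
Z=\sum_{I,J}(\det X_{IJ})^2\prod_v\frac{D_v(0)}{D_v(\nu_v)} . \tag{11}
$$

The quantum RP is the RP of this walk, with a positive weight attached to each returning trajectory.

On a finite connected graph we can take the long-time limit. Let $\mu_e(\omega)$ be the stationary probability of bond $e$ for given $\omega$. Evaluate $\Delta$ and $X$ with $m_e/n$ replaced by $\mu_e$, and define

$$
\rho(\omega)=\Delta\sum_{I,J}(\det X_{IJ})^2\prod_v\binom{d_v-1}{\nu_v}^{-1}. \tag{12}
$$

Let $g$ be the greatest common divisor of the periods of all orbits. In case (ii) the RP converges along multiples of $g$, without any time average:

$$
\lim_{n\to\infty}\mathcal P(gn)=g\;\mathbb E\big[\mu_0^2\,\rho\big]. \tag{13}
$$

More generally, the normalized eigenvectors $\psi$ of $U$ satisfy

$$
\Big\langle\sum_\psi G\big(\{|\psi_e|^2\}\big)\Big\rangle=\mathbb E\big[G(\{\mu_e\})\,\rho\big] \tag{14}
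$$

for every continuous function $G$. This is the complete joint distribution of the intensities of an eigenvector. The choice $G=|\psi_0|^4$ shows that (13) is $g$ times the inverse participation ratio.

On a tree with two-way bonds we shall find $X=1$, and there is only one term in (4). If $c_v$ is the number of visited neighbours of $v$, and $m_{v\to r}$ the occupation of the bond from $v$ towards $r$, then (9) factorizes for any degrees:

$$
\mathcal P(m)=\Big(\frac{m_0}{m_r}\Big)^2\prod_{v\ne r}\Big(\frac{m_{v\to r}}{m_v}\Big)^2\prod_v\sum_{\nu=0}^{c_v-1}\frac{\binom{c_v-1}{\nu}}{D_v(\nu)} . \tag{15}
$$

Consider a vertex of the chain whose inner and outer bonds are traversed $s\ge1$ and $t\ge1$ times in each direction. Its factor is

$$
\frac{s^2}{(s+t)^2}\Big[\frac1{s+t+1}+\frac1{s+t-1}\Big]=\frac{2s^2}{(s+t-1)(s+t)(s+t+1)} , \tag{16}
$$

and for $t=0$ it is $1/(s+1)$. These are the vertex weights from which [1] obtains the RP $1/2$ of the half chain and the limit $\pi^2/3-3$ of the full chain. There, (16) required an identity for an alternating double sum. Here it is the sum of the two terms $\nu=0,1$.

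Eq. (12) also shows how localization arises. One of the two factors $\Delta$ in (9) merely counts orbits. The other is of quantum origin, and by (4) it biases the walk along a spanning tree. On a finite tree $\rho=\Delta\prod_vd_v$. Weight each eigenvector by its intensity on the bonds leaving $r$. The environments at different vertices then remain independent, but acquire the density $d_v\,\omega_{v\to r}$ for $v\neq r$. On the chain, the ratios $(1-\omega)/\omega$ of successive intensities are therefore independent, with mean logarithm

$$
\int_0^1 2\omega\,\ln\frac{1-\omega}{\omega}\,d\omega=-1 .
$$

This is exponential localization. On a graph with cycles the bias is summed over all spanning trees and multiplied by $\rho/\Delta$. Since $X$ is orthogonal, $\sum_I(\det X_{IJ})^2=1$ for each $J$ when $I$ is unrestricted. Hence $1\le\rho/\Delta\le\prod_vd_v$, and trees attain the upper bound.

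We now turn to the proofs, beginning with the two properties of $X$. Let $y\in u^\perp$ solve $y=Ry+\sum a_{wj}q_{wj}$. The two terms on the right are orthogonal, so

$$
|y|^2=\sum_v(p_v^Ty)^2+|a|^2 .
$$

Expanding $y$ in the incoming bases gives $|y|^2=\sum_v(p_v^Ty)^2+|Xa|^2$. Thus $X$ is orthogonal.

On a tree, opposite bonds have equal occupation, and we give $q_{wj}$ the same components as $p_{wj}$. For each bond $e$ leaving $w$, set $y=[(q_{wj})_e/u_e]\,u$ on $e$, on its reverse, and on the whole branch behind them. Then $y=Ry+q_{wj}$. On the bonds entering $w$ the vector $y$ equals $p_{wj}$, and on the bonds entering any other vertex it is proportional to $u$. Subtracting a multiple of $u$ does not affect its transverse components, so $X=1$.

The proof of (7) does not use unitarity, and holds for arbitrary complex, even rectangular, vertex matrices. Restrict $S$ to the visited bonds and let $x=\operatorname{diag}(x_e)$. Then $\mathcal A(m)$ is the coefficient of $\prod_e x_e^{m_e}$ in

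$$
\big[(1-Sx)^{-1}\big]_{00}=\frac{\det(1-Sx)^{(0)}}{\det(1-Sx)},
$$

where $(0)$ means that row and column $0$ are deleted. MacMahon's master theorem [17] states that $1/\det(1-Sx)=\sum_a\Gamma_S(a,a)\prod_ex_e^{a_e}$. Expanding the numerator in principal minors, we obtain

$$
\mathcal A(m)=\sum_{F\not\ni0}(-1)^{|F|}K_{FF},\qquad
K_{F'F}=\det S_{F'F}\;\Gamma_S(m-1_{F'},m-1_F), \tag{17}
$$

with $F,F'$ sets of visited bonds of equal size. We regard $K$ as an operator on the exterior algebra of $\mathbb C^B$. The minors and permanents of $S$ factorize over the vertices. Therefore

$$
K(\xi_1\wedge\dots\wedge\xi_V)=K_1\xi_1\wedge\dots\wedge K_V\xi_V , \tag{18}
$$

where $K_v$ maps forms on the bonds entering $v$ to forms on the bonds leaving $v$. Its matrix elements are those in (17) with $\sigma_v$ in place of $S$.

The essential step is a symmetry of $K_v$. Attach to each bond at $v$ a commuting variable $b_e$ and an anticommuting variable $f_e$. Declare the monomials $b^af_F/\sqrt{a!}$ orthonormal, and let $\sigma_v$ act by

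$$
b_e\mapsto\sum_{e'}(\sigma_v)_{e'e}\,b_{e'},\qquad f_e\mapsto\sum_{e'}(\sigma_v)_{e'e}\,f_{e'} .
$$

The matrix elements of this substitution are $\det(\sigma_v)_{F'F}\,\Gamma_{\sigma_v}(a',a)$. Hence $K_v$ is its block between the states with total occupations $a+1_F=m^{\rm in}$ and $a'+1_{F'}=m^{\rm out}$. The operators

$$
Q=\sum_ef_e\frac{\partial}{\partial b_e},\qquad Q^\dagger=\sum_eb_e\frac{\partial}{\partial f_e}
$$

commute with the substitution and preserve the total occupation of every bond. Acting on a normalized monomial, $Q$ adds a fermion to a bond $e\notin F$ with coefficient $\sqrt{m_e}$. So $Q=\sqrt{m_v}\;p_v\wedge$ on the incoming states and $Q=\sqrt{m_v}\;q_v\wedge$ on the outgoing ones, and $Q^\dagger$ is the corresponding contraction. The kernel of $Q^\dagger$ consists of the forms built from transverse vectors alone. It follows that $K_v$ restricts to a degree-preserving map $\Phi_v$ between transverse forms, and that for every transverse $\xi$

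$$
K_v\xi=\Phi_v\xi,\qquad K_v(p_v\wedge\xi)=q_v\wedge\Phi_v\xi . \tag{19}
$$

The matrix elements of $\Phi_v$ are given by (6).

Through (17)–(19), the left side of (7) is a linear function of each $\Phi_v$, and so is the right side. It suffices to compare them on a spanning set of degree-preserving maps. We take $\Phi_v(J,I)=\det(h_v)_{JI}$ with arbitrary matrices $h_v$. These maps span, because the minors of a matrix, including the empty one, are linearly independent polynomials.

For this choice, (18) and (19) say that $K$ is the matrix of all minors of $R+H$, where $H=\sum q_{vj}(h_v)_{ji}\,p_{vi}^T$. The sum in (17) then equals $\det(1-R-H)^{(0)}$. The unit vector $u$ is both a left and a right null vector of $1-R-H$. The adjugate of this matrix is therefore $uu^T$ times its determinant on $u^\perp$. With $h=\bigoplus_vh_v$ we find

$$
\det(1-R-H)^{(0)}=u_0^2\,\det\nolimits_{u^\perp}(1-R-H)=\frac{m_0\Delta}{n}\,\det(1-hX).
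$$

By the Cauchy–Binet formula,

$$
\det(1-hX)=\sum_{I,J}(-1)^{|I|}\det X_{IJ}\prod_v\det(h_v)_{J_vI_v}.
$$

This is the right side of (7), which is thereby proved.

For $d_v\le2$, only vertices in $\mathcal V$ admit $\nu_v=1$. Applying (19) to the form of top degree identifies $\Phi_v(\{1\},\{1\})$ with $\beta_v$. Then (7) is the expansion of (8) in principal minors.

To prove (9), we include the unvisited bonds at $v$ and let $\mathrm U(d_v)$ act on the states with $\nu$ fermions and $m_v-\nu$ bosons. By Pieri's rule [18], this representation is the sum of the irreducible representations with hook shapes $(m_v-\nu+1,1^{\nu-1})$ and $(m_v-\nu,1^\nu)$. The first is absent for $\nu=0$. Since $Q^2=0$ and $QQ^\dagger+Q^\dagger Q=m_v$, the same space is the sum of $\ker Q^\dagger$ and an isomorphic copy of $\ker Q^\dagger$ at fermion number $\nu-1$. By induction on $\nu$, the kernel is the irreducible representation $(m_v-\nu,1^\nu)$. Its dimension is (10), by the hook-content formula.

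The $\Phi_v(J,I)$ are thus matrix elements, between orthonormal vectors, of irreducible representations which are inequivalent for different $\nu$. Schur's orthogonality relations give

$$
\big\langle\Phi_v(J,I)\,\overline{\Phi_v(J',I')}\big\rangle=\frac{\delta_{II'}\delta_{JJ'}}{D_v(|I|)} .
$$

Squaring (7) and using the independence of the vertices yields (9).

The same argument gives the probability of a transition from bond $0$ to a bond $f\ne0$. Cut both bonds by new vertices, add a bond $0'$ from the cut in $f$ to the cut in $0$, and give all new transitions amplitude one. Paths from $0$ to $f$ correspond to orbits which start on $0'$ and use it once. Each new vertex has a single bond on one side, so only $\nu=0$ occurs there. The two values of $\Phi$ are $\sqrt{m_0}$ and $\sqrt{m_f}$, where the visits now include the end points of the path. Hence (9) applies to the enlarged graph with initial bond $0'$, if the factors $1/D$ of the two new vertices are replaced by $m_0$ and $m_f$.

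For (11), note that the reinforced walk gives every orbit of a family the same probability,

$$
\prod_em_e!\;\prod_v\frac{(d_v-1)!}{(m_v+d_v-1)!}.
$$

Replace each bond by $m_e$ parallel copies. By the BEST theorem [11], the resulting graph has $\tau\prod_v(m_v-1)!$ Eulerian circuits, where $\tau$ counts its spanning trees directed to a fixed vertex. By (4), $\tau=(\Delta/n)\prod_vm_v$. We choose the initial copy of bond $0$ in $m_0$ ways and divide by $\prod_em_e!$ to obtain the number of orbits. The probability of the family is then

$$
W_0(m)=\frac{m_0\Delta}{n}\prod_v\frac1{D_v(0)} . \tag{20}
$$

Comparison with (9) gives (11).

It remains to prove (13) and (14). A finite connected graph with equal in- and out-degrees is strongly connected. So for almost every $\omega$ the walk is irreducible with period $g$, and $m_e/n\to\mu_e>0$ almost surely. From (10),

$$
\frac{D_v(0)}{D_v(\nu)}\to\binom{d_v-1}{\nu}^{-1}\qquad(m_v\to\infty).
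$$

The sum of $(\det X_{IJ})^2$ at fixed $\{\nu_v\}$ does not depend on the choice of transverse bases. Like $\Delta$, it is continuous in the ratios $m_e/n>0$. Therefore $\Delta Z\to\rho(\omega)$ along the return times, almost surely.

Moreover, $\Delta Z$ is bounded uniformly over all families. Indeed $\|R\|\le1$, the minors of $X$ are at most one in modulus, and the ratios of the $D_v$ are bounded. For fixed $\omega$, the probability of $e_n=0$ tends to $g\mu_0$ along multiples of $g$. Dominated convergence in (11) proves (13).

For (14), let $\theta=\operatorname{diag}(\theta_e)$ be real, and consider

$$
C_n=\Big\langle\operatorname{tr}\big(Ue^{i\theta/n}\big)^n\;\overline{\operatorname{tr}U^n}\Big\rangle .
$$

Summing (7) over the initial bond replaces $m_0/n$ by one. The weight of a family in the trace is thus $\sum_eW_e(m)\,\Delta Z$, with $W_e$ as in (20) for initial bond $e$. In $C_n$ this weight is multiplied by $e^{i\sum_e\theta_em_e/n}$. The preceding argument, together with $\sum_e\mu_e=1$, gives

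$$
C_{gn}\to g\,\mathbb E\big[\rho\;e^{i\sum_e\theta_e\mu_e}\big],
$$

and $C_n=0$ at all other times.

On the other hand, the spectrum of $U$ is almost surely simple. Its discriminant is real-analytic in the $\sigma_v$, and is nonzero when they are permutation matrices which follow an Eulerian circuit of the graph. If $\varphi_\psi$ are the eigenphases, first-order perturbation theory gives, for almost every $U$,

$$
\operatorname{tr}\big(Ue^{i\theta/n}\big)^n=\sum_\psi\exp\Big(in\varphi_\psi+i\sum_e\theta_e|\psi_e|^2\Big)+o(1).
$$

The traces are bounded, and the time average eliminates products of different eigenphases. Hence the time average of $C_n$ also converges to $\big\langle\sum_\psi\exp(i\sum_e\theta_e|\psi_e|^2)\big\rangle$. The finite measures on the two sides of (14) thus have the same Fourier transform, which completes the proof.

To summarize, the coherent summation of isometric orbits does not require a one-dimensional or tree-like geometry. The cycles of a graph enter only through a count of spanning trees and the minors of one orthogonal matrix. For Haar-distributed vertices, the RP, the transition probabilities and the eigenvector intensities have exact representations with positive weights. We have not performed the remaining sum over families in closed form on infinite lattices, so these formulas do not by themselves decide localization in two or three dimensions. The average over symmetric vertex matrices of the circular orthogonal ensemble, on graphs with cycles, also remains open.

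---

[1] H. Schanz and U. Smilansky, Phys. Rev. Lett. **84**, 1427 (2000).

[2] F. J. Dyson, Phys. Rev. **92**, 1331 (1953).

[3] T. Kottos and U. Smilansky, Ann. Phys. (N.Y.) **274**, 76 (1999).

[4] H. Schanz and U. Smilansky, arXiv:chao-dyn/9904007; arXiv:math-ph/0003037.

[5] G. Berkolaiko and J. P. Keating, J. Phys. A **32**, 7827 (1999).

[6] T. Kottos and H. Schanz, Physica E **9**, 523 (2001), arXiv:nlin/0001041.

[7] S. Gnutzmann and U. Smilansky, Adv. Phys. **55**, 527 (2006); G. Berkolaiko and S. Gnutzmann, arXiv:2604.12690.

[8] J. Harrison and T. Hudgins, arXiv:2101.00006.

[9] I. A. Gruzberg, A. W. W. Ludwig and N. Read, Phys. Rev. Lett. **82**, 4524 (1999); E. J. Beamond, J. Cardy and J. T. Chalker, Phys. Rev. B **65**, 214301 (2002); J. Cardy, arXiv:math-ph/0406044.

[10] A. Joye, A. Schaefer and S. Warzel, arXiv:2602.12760.

[11] T. van Aardenne-Ehrenfest and N. G. de Bruijn, Simon Stevin **28**, 203 (1951). For prescribed transition numbers and generating-function proofs see P. Whittle, J. R. Stat. Soc. B **17**, 235 (1955), and D. M. Jackson and I. P. Goulden, Can. J. Math. **31**, 488 (1979).

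[12] B. Gutkin and V. A. Osipov, Nonlinearity **26**, 177 (2013).

[13] N. Macris and J. V. Pulé, Discrete Math. **154**, 301 (1996).

[14] M. R. Zirnbauer, J. Phys. A **29**, 7113 (1996); J. Math. Phys. **38**, 2007 (1997); S. Gnutzmann and A. Altland, Phys. Rev. Lett. **93**, 194101 (2004).

[15] J. T. Chalker and P. D. Coddington, J. Phys. C **21**, 2665 (1988).

[16] C. Sabot and L. Tournier, Ann. Fac. Sci. Toulouse Math. **26**, 463 (2017).

[17] P. A. MacMahon, *Combinatory Analysis* (Cambridge University Press, 1915).

[18] W. Fulton and J. Harris, *Representation Theory* (Springer, 1991).
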